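\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{2\times2}_{\rm sym}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\eps}{\varepsilon}
\newcommand{\grs}{\nabla_{s}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cc}{curl\,curl}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1: #2.}\ }

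\begin{document}

\begin{center}
{\LARGE A short derivation of the hierarchy\\[1mm] of multilayered plate models}\\[0.6cm]
Claude. Autonomous unpublished manuscript\\[0.6cm]
\end{center}

\begin{abstract}
We give a short proof of the theorem of de Benito Delgado and Schmidt on the
$\Gamma$-limits of three-dimensional elasticity for pre-strained multilayers at
energies $h^\beta$, $\beta>2$. Its difficult part is the upper bound in the
linearised Kirchhoff regime, which was obtained from the fine structure of
developable surfaces and the density of special smooth isometries. We use
neither. The required membrane strains are found by duality, from two integral
identities, and one construction yields the recovery sequences in all three
regimes. The argument also shows that the mid-plane need only be simply connected
where it was assumed to be convex.
\end{abstract}

\tableofcontents

%-----------------------------------------------------------------------
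\section{Introduction}\label{sec:intro}
%-----------------------------------------------------------------------

Which two-dimensional theory describes a thin elastic plate
$\omega\times(-h/2,h/2)$ depends on the size $h^\beta$ of its energy per unit
volume. For homogeneous materials, Friesecke, James and M\"uller determined the
$\Gamma$-limits for $\beta=2$ in \cite{FJM02} and for $\beta>2$ in \cite{FJM06}.
Schmidt \cite{Sch07} treated $\beta=2$ for multilayers, whose elastic moduli and
stress-free states vary across the thickness. De Benito Delgado and Schmidt
\cite{dBS} then derived the multilayer theories for all $\beta>2$. These are a
linearised Kirchhoff theory for $\beta<4$, a von K\'arm\'an theory for $\beta=4$
and a linear theory for $\beta>4$. Their minimisers are studied in \cite{dBS2}.

The main difficulty is the upper bound for $2<\beta<4$. In this range the
deflection $v\in W^{2,2}(\omega)$ satisfies $\det\nabla^2v=0$, and a recovery
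sequence has two tasks. To leading order it must bend the mid-plane
isometrically. At the next order it must stretch the mid-plane by a prescribed
amount depending on $\nabla^2v$, because a multilayer does not in general bend
about its middle. The proof in \cite{dBS}, the only one known to us, first
replaces $v$ by a Lipschitz solution of the constraint and lifts it to an isometry
\cite[Theorems 7 and 10]{FJM06}. This isometry is approximated by smooth ones which
divide $\omega$ into finitely many flat and ruled pieces \cite{Pak04,Sch07}. The
stretch is then produced by integrating along the rulings of each piece, using
\cite[Lemma 3.3]{Sch07} and additional information from its proof. Smooth
isometries, whose density on more general domains is due to Hornung \cite{Hor11},
play the same role in later work on related models, e.g.\ \cite{MV14,Tol25}.

Here we work with the given $v$ throughout. The proof has three ingredients.
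\begin{enumerate}
\item \emph{Duality} (Theorem~\ref{thm:representation}). A stress orthogonal to
all available membrane strains has a compactly supported Airy function $\phi$
with $\cof\nabla^2\phi:\nabla^2v=0$. This says that $\phi\nabla^2v$ is a
symmetrised gradient. Since it also has zero determinant and compact support, two
integral identities force it to vanish. So there is no obstruction where the
plate is curved, and where it is flat only a constant strain is needed.
\item \emph{Prescribing the curvature} (Theorem~\ref{thm:isometry}). We use the
isometry with second fundamental form $\eps\nabla^2v$ in place of the one with
height $\eps v$. It comes from a linear equation and needs no bound on $\nabla v$.
\item \emph{One thickening lemma} (Lemma~\ref{lem:thickening}). A single
mollification turns a $W^{2,2}$ surface with an approximate frame into a
three-dimensional deformation with the right energy, for every $\beta>2$.
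\end{enumerate}
Apart from textbook facts on Sobolev spaces (among them the inequalities of
Poincar\'e and Korn and the compatibility conditions for gradients and symmetrised
gradients), the only result we quote is the rigidity estimate for thin domains,
Theorem~\ref{thm:rigidity}. It is not used for the upper bounds.

Several ideas are taken from earlier work. Compactness and the lower bounds follow
\cite{FJM06,dBS}, and we include them only to have a complete proof. Stretching the
mid-plane by a small normal and tangential displacement goes back to \cite{Sch07}.
The closure of the resulting strains is the finite strain space of \cite{LMP10},
in the shallow version of \cite{LMaP14}. For sufficiently regular developable
surfaces without flat parts it is analysed along the rulings in
\cite{LMP10,HLP13}. Airy functions are classical; for their use in a dual problem
for shells see \cite{Tob21}. The existence part of Theorem~\ref{thm:isometry} is a
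special case of a theorem of Litzinger \cite{Lit21}, proved there with Coulomb
gauges and a theorem of Wente. We obtain it by adding an $L^1$ error estimate to
the classical proof of Frobenius' theorem. To our knowledge the argument with
$\phi\nabla^2v$ is new, as is the extension of the result of \cite{dBS} to all
simply connected Lipschitz domains.

\subsection*{Outline}

Sections~\ref{sec:setting} and~\ref{sec:results} contain the hypotheses and the
statements. Compactness is proved in Section~\ref{sec:compactness}, and the lower
and upper bounds in Section~\ref{sec:hierarchy}. The second theorem of \cite{dBS},
on the passage between the limit theories, is deduced in
Section~\ref{sec:interpolation}. The two results on the constraint
$\det\nabla^2v=0$ are proved in Section~\ref{sec:representation}, which is
independent of the preceding sections.

\subsection*{Notation}

Points of $\R^3$ are written $x=(x',x_3)$, and $j$ ranges over $\{1,2\}$. We put
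$\iota(x')=(x',0)$, $P=\nabla\iota=(e_1|e_2)$,
$\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$ and $\grs u=\sym\nabla u$. The
upper left $2\times2$ block of a matrix $F$ is $\check F$ or $F^\vee$, and
$\hat G\in\R^{3\times3}$ is $G\in\R^{2\times2}$ padded with zeros. The norm of
$W^{k,p}$ is $\|\cdot\|_{k,p}$. We write $\av f=\int_{-1/2}^{1/2}f\dd x_3$, and
$(f)_\omega$ for the mean over $\omega$. For a scalar function $f$ of $x'$ let
$\hat\nabla f=(\nabla f,0)$ and
\[
 A_f:=e_3\otimes\hat\nabla f-\hat\nabla f\otimes e_3,\qquad\text{so that}\qquad
 A_fe_j=\partial_jf\,e_3,\quad A_fe_3=-\hat\nabla f .
\]
For symmetric $2\times2$ fields,
$\cc S:=\partial_{22}S_{11}+\partial_{11}S_{22}-2\partial_{12}S_{12}$. This
operator annihilates symmetrised gradients. For $f,\phi\in W^{2,2}_{\rm loc}$ we
have, in the sense of distributions,
\begin{equation}\label{eq:cc}
 \cc(\nabla f\otimes\nabla f)=-2\det\nabla^2f,\qquad
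 \cc(\phi\nabla^2f)=\cof\nabla^2\phi:\nabla^2f .
\end{equation}
Both identities follow from the product rule for smooth functions and extend by
approximation.

%-----------------------------------------------------------------------
\section{The setting}\label{sec:setting}
%-----------------------------------------------------------------------

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and
$\Omega_1=\omega\times(-\frac12,\frac12)$. Fix $\alpha>2$, corresponding to
$\beta=2\alpha-2$, and if $\alpha=3$ fix also $\theta>0$. The out-of-plane and
in-plane displacements will have the sizes
\[
 \eps:=\begin{cases}h^{\alpha-2},&\alpha\ne3,\\ \sqrt\theta\,h,&\alpha=3,\end{cases}
 \qquad\qquad
 \tau:=\begin{cases}\eps^2,&\alpha\le3,\\ \eps h,&\alpha>3.\end{cases}
\]
In all cases $\eps\to0$, $\tau=o(\eps)$ and $\eps^2+\eps h\le C\tau$ as $h\to0$.
The scaled energy of $y\in W^{1,2}(\Omega_1;\R^3)$ is
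\[
 \I^h(y):=\frac1{(\eps h)^2}\int_{\Omega_1}
 W_0\bigl(x_3,\nabla_hy\,(I+\eps hB^h(x_3))\bigr)\dd x .
\]
In the notation of \cite{dBS} this is $\I^h_\alpha$ if $\alpha\neq3$ and
$\theta^{-1}\I^h_3$ if $\alpha=3$. The hypotheses are those of \cite{dBS}.

\begin{assumption}\label{ass}
The density $W_0(t,F)$ is measurable in $t$. The following hold for a.e.\
$t\in(-\frac12,\frac12)$ and all $F\in\R^{3\times3}$.
\begin{enumerate}[a)]
\item $W_0(t,\cdot)$ is continuous, and of class $C^2$ on a fixed neighbourhood of
$\SO$.
\item $Q_3(t,F):=D^2W_0(t,I)[F,F]$ satisfies $|Q_3(t,F)|\le C|F|^2$.
\item $|W_0(t,I+F)-\frac12Q_3(t,F)|\le m(|F|)|F|^2$, where
$m:[0,\infty)\to[0,\infty]$ is nondecreasing and $m(s)\to0$ as $s\to0$.
\item $W_0(t,RF)=W_0(t,F)$ for all $R\in\SO$.
\item $W_0(t,\cdot)=0$ on $\SO$, and $W_0(t,F)\ge c\dist^2(F,\SO)$ with $c>0$.
\end{enumerate}
Moreover, $B^h\to B$ in $L^\infty((-\frac12,\frac12);\R^{3\times3})$.
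\end{assumption}

Consequently $Q_3(t,F)=Q_3(t,\sym F)\ge c|\sym F|^2$, and for some $r_0>0$
\begin{equation}\label{eq:growth}
 W_0(t,F)\le C\dist^2(F,\SO)\qquad\text{whenever }\dist(F,\SO)\le r_0 .
\end{equation}
No upper bound is assumed farther away from $\SO$. For $E,F,G\in\R^{2\times2}$ set
\begin{gather*}
 Q_2(t,G):=\min_{d\in\R^3}Q_3(t,\hat G+d\otimes e_3),\\
 \overline Q_2(E,F):=\int_{-1/2}^{1/2}Q_2\bigl(t,E+tF+\check B(t)\bigr)\dd t,\qquad
 \overline Q{}_2^\star(F):=\min_{E\in\Sym}\overline Q_2(E,F).
\end{gather*}
These depend only on the symmetric parts of their arguments. The last minimum is
attained at a unique $E_{\min}(F)\in\Sym$, which is an affine function of $F$.
Since $Q_3$ sees only symmetric parts, we also have
\begin{equation}\label{eq:Q2}
 Q_2(t,\check F)=\min_{d\in\R^3}Q_3(t,F+d\otimes e_3)\qquad
 \text{for all }F\in\R^{3\times3}.
\end{equation}
Here the minimiser is linear in $F$, with coefficients that are bounded and
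measurable in $t$. All limit energies will be expressed through
\[
 \J(E,v):=\frac12\int_\omega\overline Q_2(E,-\nabla^2v)\dd x',
\]
which is convex and continuous on $L^2(\omega;\R^{2\times2})\times W^{2,2}(\omega)$.

The \emph{displacements} $u^h:\omega\to\R^2$ and $v^h:\omega\to\R$ of a deformation
$y^h$ are defined by
\[
 \av{y^h}=(x'+\tau u^h,\ \eps v^h).
\]
Let $X_\alpha=W^{1,2}(\omega)$ if $\alpha<3$, and
$X_\alpha=W^{1,2}(\omega;\R^2)\times W^{1,2}(\omega)$ if $\alpha\ge3$.

\begin{definition}\label{def:conv}
A sequence $(y^h)$ \emph{$P^h$-converges} to $w\in X_\alpha$ if there are
$\bar R^h\in\SO$ and $c^h\in\R^3$ such that the maps
$\tilde y^h=(\bar R^h)^\top y^h-c^h$ and their displacements $u^h,v^h$ satisfy
\begin{align*}
 &(u^h,v^h)\wto w\ \text{ in }X_\alpha &&\text{if }\alpha\ge3,\\
 &v^h\wto w\ \text{ in }X_\alpha\quad\text{and}\quad
 \textstyle\int_{\Omega_1}\partial_3\tilde y^h_3\ge0\ \text{ for small }h
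 &&\text{if }\alpha<3 .
\end{align*}
We say that $\I^h$ \emph{$\Gamma$-converges} to $\I:X_\alpha\to[0,\infty]$ if, for
each $w\in X_\alpha$, all sequences $P^h$-converging to $w$ satisfy
$\liminf\I^h(y^h)\ge\I(w)$, and one of them satisfies $\limsup\I^h(y^h)\le\I(w)$.
\end{definition}

The sign condition for $\alpha<3$ says that the plate has not been turned upside
down. It is implicit in \cite{dBS} and cannot be omitted, see
Remark~\ref{rem:sign}.

%-----------------------------------------------------------------------
\section{Main results}\label{sec:results}
%-----------------------------------------------------------------------

Let $W^{2,2}_{sh}(\omega)=\{v\in W^{2,2}(\omega):\det\nabla^2v=0\text{ a.e.}\}$.
The following is \cite[Theorem 1]{dBS}, where $\omega$ is required to be convex in
part a).

\begin{theorem}[Hierarchy of effective theories]\label{thm:main}
Under Assumption~\ref{ass}, every sequence with $\limsup\I^h(y^h)<\infty$ has a
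$P^h$-convergent subsequence. Moreover, $\I^h$ $\Gamma$-converges to the following
functional, extended by $+\infty$ to the rest of $X_\alpha$.
\begin{enumerate}[a)]
\item If $2<\alpha<3$ and $\omega$ is simply connected,
\[
 \I_{\rm lKi}(v)=\frac12\int_\omega\overline Q{}_2^\star(-\nabla^2v),
 \qquad v\in W^{2,2}_{sh}(\omega).
\]
\item If $\alpha=3$,
\[
 \I^\theta_{\rm vK}(u,v)=\frac12\int_\omega\overline Q_2
 \bigl(\sqrt\theta(\grs u+\tfrac12\nabla v\otimes\nabla v),-\nabla^2v\bigr),
 \qquad(u,v)\in W^{1,2}\times W^{2,2}.
\]
\item If $\alpha>3$,
\[
 \I_{\rm lvK}(u,v)=\frac12\int_\omega\overline Q_2(\grs u,-\nabla^2v),
 \qquad(u,v)\in W^{1,2}\times W^{2,2}.
\]
\end{enumerate}
\end{theorem}

This is proved in Lemma~\ref{lem:compactness} and Theorems~\ref{thm:lower},
\ref{thm:upper-lki} and~\ref{thm:upper-vk}. To treat b) and c) together we write
their limits as $\J(E_\alpha(u,v),v)$, where
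\[
 E_3(u,v):=\sqrt\theta(\grs u+\tfrac12\nabla v\otimes\nabla v),\qquad
 E_\alpha(u,v):=\grs u\quad\text{for }\alpha>3 .
\]

\begin{remark}\label{rem:sign}
The sign condition is not written in \cite[Definition 1]{dBS}. However, the lower
bound there is stated to use the particular rotations given by the compactness
lemma. For these $\nabla_h\tilde y^h\to I$, so they satisfy the condition, and our
lower bound contains that of \cite{dBS}. Without any such condition, part a) would
be false. Indeed, replacing $\bar R^h$ by
$\bar R^h\operatorname{diag}(1,-1,-1)$, a sequence converging to $v$ would also
converge to $-v$. But for $W_0=\frac12\dist^2(\cdot,\SO)$, $B(t)=tI$ and
$v=\frac12x_1^2$ one finds $\I_{\rm lKi}(v)=|\omega|/24$ and
$\I_{\rm lKi}(-v)=5|\omega|/24$.
\end{remark}

The same tools give \cite[Theorem 2]{dBS}, again without convexity. Let $X_u$ be
the space of $u\in W^{1,2}(\omega;\R^2)$ with $(u)_\omega=0$ and
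$(\nabla u)_\omega$ symmetric. Let $X_v$ be the space of $v\in W^{2,2}(\omega)$
with $(v)_\omega=0$ and $(\nabla v)_\omega=0$.

\begin{theorem}[Interpolating regime]\label{thm:interpolation}
Consider $\I^\theta_{\rm vK}$ on $X_u\times X_v$.
\begin{enumerate}[a)]
\item As $\theta\to\infty$, sequences $(u_\theta,v_\theta)$ of bounded energy are
weakly precompact, and all weak limits of $v_\theta$ lie in $W^{2,2}_{sh}(\omega)$.
If $\omega$ is simply connected, then $\I^\theta_{\rm vK}$ $\Gamma$-converges to
$\I_{\rm lKi}$ with respect to the convergence $v_\theta\wto v$ in $X_v$.
\item As $\theta\to0$, bounded energy implies that
$(\sqrt\theta u_\theta,v_\theta)$ is weakly precompact, and $\I^\theta_{\rm vK}$
$\Gamma$-converges to $\I_{\rm lvK}$ with respect to the convergence
$(\sqrt\theta u_\theta,v_\theta)\wto(u,v)$ in $X_u\times X_v$.
\end{enumerate}
\end{theorem}

%-----------------------------------------------------------------------
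\section{Compactness and identification of the limit strain}
\label{sec:compactness}
%-----------------------------------------------------------------------

We use the geometric rigidity estimate of \cite{FJM02} in its form for thin
domains, see \cite[Theorem 6 and the remark following it]{FJM06}.

\begin{theorem}[Friesecke, James and M\"uller]\label{thm:rigidity}
There are $\delta_0,C>0$, depending only on $\omega$, with the following property.
If $0<h\le1$, $y\in W^{1,2}(\Omega_1;\R^3)$ and
$D:=\|\dist(\nabla_hy,\SO)\|_{0,2}\le\delta_0h$, then there is
$R\in W^{1,2}(\omega;\SO)$ with
\[
 \|\nabla_hy-R\|_{0,2}\le CD,\qquad\|\nabla R\|_{0,2}\le CD/h .
\]
\end{theorem}

Let $(y^h)$ have bounded energy. For small $h$ and all $F$,
\[
 \dist(F,\SO)\le C\dist\bigl(F(I+\eps hB^h),\SO\bigr)+C\eps h,
\]
so Assumption~\ref{ass}e) gives $D\le C\eps h$. Let $R^h$ be the resulting fields
of rotations, and let $M^h$ be the mean of $\nabla_hy^h$ over $\Omega_1$. By
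Theorem~\ref{thm:rigidity} and Poincar\'e's inequality,
\begin{equation}\label{eq:rig}
 \|\nabla_hy^h-R^h\|_{0,2}\le C\eps h,\qquad\|R^h-M^h\|_{1,2}\le C\eps,\qquad
 \dist(M^h,\SO)\le C\eps .
\end{equation}

\begin{lemma}\label{lem:strain}
Suppose in addition that $|M^h-I|\le C\eps$ and that $(v^h)_\omega$ is bounded.
Then $\grs u^h$ is bounded in $L^2$ and $R^h\to I$ in $L^2$. Along a subsequence,
$v^h\to v$ in $W^{1,2}$ with $v\in W^{2,2}(\omega)$, and
\[
 H^h:=\frac{\nabla_hy^h-R^h}{\eps h}\wto H\ \text{ in }L^2(\Omega_1),\qquad
 \sym\check H=E(x')-x_3\nabla^2v(x')
\]
for some $E\in L^2(\omega;\Sym)$. If $\alpha<3$, then $\det\nabla^2v=0$. If
$\alpha\ge3$ and $u^h\wto u$ in $W^{1,2}$, then $E=E_\alpha(u,v)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rig}, $A^h:=(R^h-I)/\eps$ is bounded in $W^{1,2}$ and $H^h$ is bounded
in $L^2$. Along a subsequence, $H^h\wto H$, and $A^h\to A$ weakly in $W^{1,2}$ and
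strongly in $L^4$. We have
\begin{equation}\label{eq:expansion}
 \nabla_hy^h=I+\eps A^h+\eps hH^h,\qquad\sym A^h=-\tfrac\eps2(A^h)^\top A^h ,
\end{equation}
the latter because $R^h$ is orthogonal. In particular, $A$ is antisymmetric.
Averaging the first two columns of $\nabla_hy^h$ over $x_3$ gives
\begin{equation}\label{eq:averages}
 \partial_jv^h=A^h_{3j}+h\av{H^h_{3j}},\qquad
 \tfrac\tau\eps\nabla u^h=\check A^h+h\av{\check H^h}.
\end{equation}
Hence, along a further subsequence, $v^h\to v$ in $W^{1,2}$ with
$\partial_jv=A_{3j}$. Thus $v\in W^{2,2}$ and $Ae_3=-\hat\nabla v$. The
antisymmetric field $\check A$ is an $L^2$-limit of gradients. Its rows are
therefore curl-free, so $A_{12}$ is a constant $\kappa$.

The relation $\partial_3\partial_jy^h=\partial_j\partial_3y^h$ reads
$\partial_3H^he_j=\partial_j(A^he_3+hH^he_3)$ in distributions. In the limit,
$\partial_3\check H=-\nabla^2v$. This gives the form of $\sym\check H$, with
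$E=\sym\av{\check H}$.

Finally, \eqref{eq:expansion} and \eqref{eq:averages} yield
\begin{equation}\label{eq:membrane}
 \tau\grs u^h+\tfrac{\eps^2}2\bigl[(A^h)^\top A^h\bigr]^\vee
 =\eps h\sym\av{\check H^h}.
\end{equation}
So $\grs u^h$ is bounded in $L^2$. Moreover,
$[(A^h)^\top A^h]^\vee\to\nabla v\otimes\nabla v+\kappa^2I$ in $L^2$. If
$\alpha<3$, we divide \eqref{eq:membrane} by $\eps^2$ and obtain
$\grs u^h\to-\frac12(\nabla v\otimes\nabla v+\kappa^2I)$. Applying $\cc$ and using
\eqref{eq:cc} gives $\det\nabla^2v=0$. If $\alpha\ge3$ and $u^h\wto u$, then
$\kappa=0$ by \eqref{eq:averages}. Dividing \eqref{eq:membrane} by $\eps h$ then
gives $E=E_\alpha(u,v)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compactness}
Every sequence of bounded energy has a $P^h$-convergent subsequence.
\end{lemma}

\begin{proof}
Let $\bar R^h$ be the rotation in the polar decomposition of $M^h$. Choose $c^h$ so
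that the displacements of $\tilde y^h=(\bar R^h)^\top y^h-c^h$ have mean zero. The
mean of $\nabla_h\tilde y^h$ is symmetric, and it equals $I+O(\eps)$ by
\eqref{eq:rig}. Hence the sign condition holds and Lemma~\ref{lem:strain} applies
to $\tilde y^h$. As $(\nabla u^h)_\omega$ is symmetric, Korn's inequality bounds
$u^h$ in $W^{1,2}$.
\end{proof}

%-----------------------------------------------------------------------
\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the hierarchy}
\label{sec:hierarchy}
%-----------------------------------------------------------------------

Both bounds start from the same formula. If $\nabla_hy^h=R^h+\eps hH^h$ with $R^h$
taking values in $\SO$, then by frame indifference
\begin{equation}\label{eq:K}
 \I^h(y^h)=\int_{\Omega_1}\frac{W_0(x_3,I+\eps hK^h)}{(\eps h)^2}\dd x,\qquad
 K^h:=(R^h)^\top H^h(I+\eps hB^h)+B^h .
\end{equation}
If $R^h\to I$ in $L^2$ and $H^h\to H$ weakly (respectively strongly) in $L^2$, then
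$K^h\to H+B$ in the same sense.

\begin{theorem}[Lower bounds]\label{thm:lower}
If $(y^h)$ $P^h$-converges to $w$, then $\liminf\I^h(y^h)$ is at least the value at
$w$ of the corresponding functional in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We may assume that $\I^h(y^h)$ has a finite limit, and that $y^h=\tilde y^h$ in
Definition~\ref{def:conv}.

\step{1}{Normalisation}
We arrange that $|M^h-I|\le C\eps$. Recall that $M^h$ is $O(\eps)$-close to a
rotation. If $\alpha\ge3$, the bounds on $u^h$ and $v^h$ give
$M^he_j=e_j+O(\eps)$, which suffices. If $\alpha<3$, the bound on $v^h$ gives
$M^h_{3j}=O(\eps)$, and $M^h_{33}\ge0$ by the sign condition. So $M^h$ is
$O(\eps)$-close to a rotation about $e_3$. We compose $y^h$ with the inverse of
this rotation, which changes neither $v^h$ nor the energy.

\step{2}{Taylor expansion}
Pass to a subsequence as in Lemma~\ref{lem:strain}, and let $\chi^h$ be the
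indicator function of $\{|K^h|\le1/h\}$. Then $\chi^h\to1$ in measure, so
$\chi^hK^h\wto H+B$ in $L^2$. By \eqref{eq:K} and Assumption~\ref{ass}c),
\[
 \I^h(y^h)\ge\frac12\int_{\Omega_1}Q_3(x_3,\chi^hK^h)-m(\eps)\|K^h\|_{0,2}^2 .
\]
Weak lower semicontinuity and \eqref{eq:Q2} give
\[
 \lim\I^h(y^h)\ge\frac12\int_{\Omega_1}Q_2(x_3,\check H+\check B)=\J(E,v).
\]
If $\alpha\ge3$, then $E=E_\alpha(u,v)$. If $\alpha<3$, then
$v\in W^{2,2}_{sh}(\omega)$, and so $\J(E,v)\ge\I_{\rm lKi}(v)$.
\end{proof}

We turn to the upper bounds. Where the limit functional is infinite, the sequence
$y^h=(x'+\tau u,hx_3+\eps v)$ will do, with $u=0$ if $\alpha<3$. In all other cases
we build a surface $Y^h$ with an approximate frame $R^h$ and apply the next lemma.

\begin{lemma}[Thickening]\label{lem:thickening}
Let $v\in W^{2,2}(\omega)$ and $G\in L^2(\omega;\R^{3\times2})$. Suppose that
$Y^h\in W^{2,2}(\omega;\R^3)$ and $R^h\in W^{1,2}(\omega;\SO)$ satisfy
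\begin{equation}\label{eq:hyp}
 \|Y^h-\iota\|_{2,2}\le C\eps,\qquad
 \frac{R^h-I}\eps\to A_v\ \text{ in }W^{1,2},\qquad
 \frac{\nabla Y^h-R^hP}{\eps h}\to G\ \text{ in }L^2 .
\end{equation}
Then there are $y^h\in W^{1,2}(\Omega_1;\R^3)$ with
\[
 \|\av{y^h}-Y^h\|_{1,2}=o(\eps h),\qquad\nabla_hy^h\to I\ \text{ in }L^2,\qquad
 \I^h(y^h)\to\J(\check G,v).
\]
\end{lemma}

\begin{proof}
\step{1}{Mollification}
Let $\delta=\sqrt\eps\,h$ and $Tf=\rho_\delta*\mathcal Ef$. Here $\rho_\delta$ is a
standard mollifier and $\mathcal E$ is Stein's extension operator, which is bounded
from $W^{k,2}(\omega)$ to $W^{k,2}(\R^2)$ for every $k$ \cite[Chapter VI]{Ste70}.
Since $\|\rho_\delta\|_{0,2}=C/\delta$ in the plane, we have for $k=0,1$
\[
 \|Tf-f\|_{k,2,\omega}\le C\delta\|f\|_{k+1,2},\qquad
 \|Tf\|_{k+1,\infty,\R^2}\le C\delta^{-1}\|f\|_{k+1,2}.
\]
Define
\[
 Z^h=\iota+T(Y^h-\iota),\qquad n^h=e_3+T(R^he_3-e_3),\qquad F^h=(\nabla Z^h|n^h).
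\]
Then $\|Z^h-Y^h\|_{1,2}+\|n^h-R^he_3\|_{0,2}\le C\delta\eps=o(\eps h)$. Thus
\eqref{eq:hyp} implies
\begin{equation}\label{eq:F}
 \frac{F^h-R^h}{\eps h}\to(G|0),\qquad
 \frac{\nabla n^h}\eps\to-\nabla\hat\nabla v\qquad\text{in }L^2 .
\end{equation}
Moreover, $F^h$ is Lipschitz with constant $C\eps/\delta=C\sqrt\eps/h$. For
$x'\in\omega$, the set of points of $\omega$ within distance $h$ of $x'$ has area at
least $ch^2$. Averaging over this set gives
\begin{equation}\label{eq:uniform}
 \dist(F^h(x'),\SO)\le C\sqrt\eps+Ch^{-1}\|F^h-R^h\|_{0,2}\le C\sqrt\eps .
\end{equation}

\step{2}{Convergence of the energies}
For $d\in C^\infty(\overline\Omega_1;\R^3)$ put
\[
 y^h(x)=Z^h(x')+hx_3\,n^h(x')+\eps h^2\int_0^{x_3}d(x',t)\dd t .
\]
Then $\|\av{y^h}-Y^h\|_{1,2}=o(\eps h)$ and, with a uniform error term,
\[
 \nabla_hy^h=F^h+hx_3(\nabla n^h|0)+\eps h\,d\otimes e_3+O(\eps h^2).
\]
By \eqref{eq:F}, $\nabla_hy^h=R^h+\eps hH^h$, where
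\[
 H^h\to H_0+d\otimes e_3\ \text{ in }L^2,\qquad H_0:=(G-x_3\nabla\hat\nabla v\,|\,0).
\]
In particular $\nabla_hy^h\to I$ in $L^2$. By \eqref{eq:uniform} and
$h|\nabla n^h|\le C\sqrt\eps$, the distance of $\nabla_hy^h(I+\eps hB^h)$ from
$\SO$ tends to zero uniformly. Hence, by \eqref{eq:growth}, the integrand in
\eqref{eq:K} is at most $C|K^h|^2$, which converges in $L^1$. The integrand
converges in measure by Assumption~\ref{ass}c), so Vitali's theorem gives
\[
 \I^h(y^h)\to\frac12\int_{\Omega_1}Q_3(x_3,H_0+B+d\otimes e_3).
\]

\step{3}{Choice of $d$}
The last integral is continuous in $d\in L^2$. By \eqref{eq:Q2} and
$\check H_0=\check G-x_3\nabla^2v$, its minimum over $L^2$ is $\J(\check G,v)$. We
approximate the minimiser by smooth fields and take a diagonal sequence.
\end{proof}

The sequences constructed below have $\bar R^h=I$ and $c^h=0$, and their
displacements converge strongly in $X_\alpha$. They also satisfy $\nabla_hy^h\to I$
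in $L^2$, which implies the sign condition. These are convergences in norm, so we
may pass to diagonal sequences.

\begin{theorem}[Upper bound, linearised Kirchhoff regime]\label{thm:upper-lki}
Let $2<\alpha<3$, let $\omega$ be simply connected and let
$v\in W^{2,2}_{sh}(\omega)$. Then some sequence $P^h$-converging to $v$ satisfies
$\I^h(y^h)\to\I_{\rm lKi}(v)$.
\end{theorem}

\begin{proof}
Let $Y_\eps$ and $R_\eps$ be the isometry and its frame from
Theorem~\ref{thm:isometry}. For $g\in C^\infty(\overline\omega;\R^2)$ and
$a\in C^\infty(\overline\omega)$ set
\[
 Y^h=Y_\eps+(\eps hg,\ ha),\qquad R^h=R_\eps\exp(hA_a).
\]
Since $h=o(\eps)$, the first two conditions in \eqref{eq:hyp} follow from
\eqref{eq:iso}. From $\partial_jY_\eps=R_\eps e_j$ and
$\exp(hA_a)e_j=e_j+h\,\partial_ja\,e_3+O(h^2)$ we get
\[
 \frac{\partial_jY^h-R^he_j}{\eps h}
 =(\partial_jg,0)+\partial_ja\,\frac{e_3-R_\eps e_3}\eps+O(h/\eps)
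 \ \to\ (\partial_jg,0)+\partial_ja\,\hat\nabla v\quad\text{in }L^2 .
\]
Lemma~\ref{lem:thickening} therefore gives $y^h$ with $v^h\to v$ in $W^{1,2}$ and
\[
 \I^h(y^h)\to\J\bigl(\sym(\nabla g+\nabla v\otimes\nabla a),v\bigr).
\]
The optimal strain $E_{\min}(-\nabla^2v)$ lies in $L^2$ and is constant on
$\{\nabla^2v=0\}$. By Theorem~\ref{thm:representation} it is an $L^2$-limit of
fields $\sym(\nabla g+\nabla v\otimes\nabla a)$. As
$\J(E_{\min}(-\nabla^2v),v)=\I_{\rm lKi}(v)$, a diagonal sequence has the required
properties.
\end{proof}

\begin{theorem}[Upper bound, von K\'arm\'an and linearised von K\'arm\'an regimes]
\label{thm:upper-vk}
Let $\alpha\ge3$ and $(u,v)\in W^{1,2}(\omega;\R^2)\times W^{2,2}(\omega)$. Then
some sequence $P^h$-converging to $(u,v)$ satisfies
$\I^h(y^h)\to\J(E_\alpha(u,v),v)$.
\end{theorem}

\begin{proof}
The limit is continuous on $W^{1,2}\times W^{2,2}$, so we may take $u$ and $v$
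smooth on $\overline\omega$. Let $Y^h=(x'+\tau u,\eps v)$ and $R^h=\exp(\eps A_v)$.
Since $A_v^2e_j=-\partial_jv\,\hat\nabla v$,
\[
 \partial_jY^h-R^he_j
 =\tau(\partial_ju,0)+\tfrac{\eps^2}2\,\partial_jv\,\hat\nabla v+O(\eps^3),
\]
and $\eps^3=o(\eps h)$. So \eqref{eq:hyp} holds with $\sym\check G=E_\alpha(u,v)$.
Lemma~\ref{lem:thickening} gives the convergence of the energies. It also gives
$(u^h,v^h)\to(u,v)$ in $W^{1,2}$, because $\eps h\le C\tau$.
\end{proof}

%-----------------------------------------------------------------------
\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the interpolating theory}
\label{sec:interpolation}
%-----------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
Write $S_\theta=\sqrt\theta(\grs u_\theta+\frac12\nabla v_\theta\otimes\nabla
v_\theta)$, so that $\I^\theta_{\rm vK}(u_\theta,v_\theta)=\J(S_\theta,v_\theta)$.

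\step{1}{Compactness and lower bounds}
For symmetric $E,F$ we have $\overline Q_2(E,F)\ge c(|E|^2+|F|^2)-C$. If the energy
is bounded, then along a subsequence $S_\theta\wto E$ in $L^2$ and $v_\theta\wto v$
in $W^{2,2}$. Hence
$\nabla v_\theta\otimes\nabla v_\theta\to\nabla v\otimes\nabla v$ in $L^2$, and
$\liminf\J(S_\theta,v_\theta)\ge\J(E,v)$ by convexity.

If $\theta\to\infty$, then $\grs u_\theta\to-\frac12\nabla v\otimes\nabla v$. So
$u_\theta$ is bounded by Korn's inequality, and $\det\nabla^2v=0$ by \eqref{eq:cc}.
Therefore $\J(E,v)\ge\I_{\rm lKi}(v)$. If $\theta\to0$, then
$\grs(\sqrt\theta u_\theta)\wto E$. So $\sqrt\theta u_\theta\wto u$ with
$\grs u=E$, and $\J(E,v)=\I_{\rm lvK}(u,v)$.

\step{2}{Upper bounds}
For $\theta\to0$ take $(u_\theta,v_\theta)=(\theta^{-1/2}u,v)$. For
$\theta\to\infty$ we only need to consider $v\in X_v\cap W^{2,2}_{sh}(\omega)$.
Theorem~\ref{thm:isometry} provides $u$ with
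$\grs u=-\frac12\nabla v\otimes\nabla v$. For smooth $g$ and $a$ let
$(u_\theta,v_\theta)=(u,v)+\theta^{-1/2}(g,a)$. Then
\[
 S_\theta\to\sym(\nabla g+\nabla v\otimes\nabla a)\quad\text{in }L^2 .
\]
This limit does not change if $(g,a)$ is replaced by $(g+vb,\,a-b\cdot x'-b_0)$
with constants $b,b_0$, or if infinitesimal rigid motions are added to $u$ and $g$.
So we can arrange that $(u_\theta,v_\theta)\in X_u\times X_v$. We conclude by
Theorem~\ref{thm:representation} and a diagonal argument, as in
Theorem~\ref{thm:upper-lki}.
\end{proof}

%-----------------------------------------------------------------------
\section{Approximation and representation theorems}\label{sec:representation}
%-----------------------------------------------------------------------

In this section $\omega$ is a bounded, simply connected Lipschitz domain,
$v\in W^{2,2}_{sh}(\omega)$, and $\eps>0$ is a free small parameter. We first
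approximate the graph of $\eps v$ by an isometric immersion.

\begin{theorem}\label{thm:isometry}
There are $Y_\eps\in W^{2,2}(\omega;\R^3)$ and $R_\eps\in W^{1,2}(\omega;\SO)$ with
$\nabla Y_\eps=R_\eps P$ such that, as $\eps\to0$,
\begin{equation}\label{eq:iso}
 \frac{R_\eps-I}\eps\to A_v\ \text{ in }W^{1,2},\qquad
 \frac{Y_\eps-\iota}\eps\to ve_3\ \text{ in }W^{2,2}.
\end{equation}
Moreover, $\grs u=-\frac12\nabla v\otimes\nabla v$ for some
$u\in W^{1,2}(\omega;\R^2)$.
\end{theorem}

\begin{proof}
\step{1}{The frame}
We solve
\begin{equation}\label{eq:frame}
 \partial_jR=\eps R\,\partial_jA_v,\qquad j=1,2,
\end{equation}
first on a square $U\Subset\omega$, say $U=(0,\ell)^2$. Take $v_k$ smooth on
$\overline U$ with $v_k\to v$ in $W^{2,2}(U)$, and let
$\Lambda_j=\eps\,\partial_jA_{v_k}$. These matrices are antisymmetric, and
\[
 \partial_2\Lambda_1=\partial_1\Lambda_2,\qquad
 \Lambda_2\Lambda_1-\Lambda_1\Lambda_2
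 =\eps^2\det\nabla^2v_k\,(e_1\otimes e_2-e_2\otimes e_1).
\]
Define a smooth map $R_k:\overline U\to\SO$ by the linear ordinary differential
equations
\[
 R_k(0)=I,\qquad\partial_2R_k=R_k\Lambda_2\ \text{ on }\{x_1=0\},\qquad
 \partial_1R_k=R_k\Lambda_1\ \text{ in }\overline U .
\]
The defect $D_k=\partial_2R_k-R_k\Lambda_2$ vanishes on $\{x_1=0\}$ and satisfies
$\partial_1D_k=D_k\Lambda_1+R_k(\Lambda_2\Lambda_1-\Lambda_1\Lambda_2)$. Hence
\[
 \partial_1(D_kR_k^\top)=R_k(\Lambda_2\Lambda_1-\Lambda_1\Lambda_2)R_k^\top,\qquad
 \|D_k\|_{0,1}\le\sqrt2\,\ell\eps^2\|\det\nabla^2v_k\|_{0,1}\to0 .
\]
So $(R_k)$ is bounded in $W^{1,1}(U)$, and a subsequence converges a.e.\ to a map
$R:U\to\SO$. This map solves \eqref{eq:frame} in distributions and therefore lies
in $W^{1,2}(U)$.

Two solutions $R,R'$ on a connected open set differ by a constant rotation on the
left, because $\nabla(R'R^\top)=0$. As $\omega$ is simply connected, the local
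solutions can thus be continued to a solution $R_\eps$ on $\omega$. By
\eqref{eq:frame}, $\|\nabla R_\eps\|_{0,2}\le C\eps$.

\step{2}{Normalisation}
By Poincar\'e's inequality, $(R_\eps)_\omega$ is $O(\eps)$-close to $\SO$. After
multiplying $R_\eps$ on the left by a constant rotation, $(R_\eps)_\omega$ is
symmetric and equal to $I+O(\eps)$. Then $N_\eps=(R_\eps-I)/\eps$ is bounded in
$W^{1,2}$, and $\partial_jN_\eps=R_\eps\partial_jA_v\to\partial_jA_v$ in $L^2$ by
dominated convergence. Also
\[
 (N_\eps)_\omega=(\sym N_\eps)_\omega=-\tfrac\eps2(N_\eps^\top N_\eps)_\omega\to0 .
\]
So $N_\eps\to A_v-(A_v)_\omega$ in $W^{1,2}$. Multiplying $R_\eps$ on the left once
more, by $\exp(\eps(A_v)_\omega)$, we obtain $N_\eps\to A_v$.

\step{3}{The surface}
By \eqref{eq:frame},
$\partial_2(R_\eps e_1)=\eps\,\partial_{12}v\,R_\eps e_3=\partial_1(R_\eps e_2)$.
Hence $R_\eps P=\nabla Y_\eps$ for some $Y_\eps\in W^{2,2}(\omega;\R^3)$, which we
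fix by $(Y_\eps-\iota)_\omega=\eps(v)_\omega e_3$. The second limit in
\eqref{eq:iso} follows from $N_\eps P\to A_vP=\nabla(ve_3)$ in $W^{1,2}$.

Finally, the first two components of $(Y_\eps-\iota)/\eps^2$ have the symmetrised
gradient $-\frac12[N_\eps^\top N_\eps]^\vee$, which tends to
$-\frac12\nabla v\otimes\nabla v$ in $L^2$. Symmetrised gradients form a closed
subspace of $L^2$ by Korn's inequality, so $u$ exists.
\end{proof}

It remains to find the membrane strains. This rests on the following observation.

\begin{lemma}\label{lem:key}
Let $S\in L^2(\R^2;\Sym)$ have compact support. If $\cc S=0$ and $\det S=0$ a.e.,
then $S=0$.
\end{lemma}

\begin{proof}
By Saint-Venant's compatibility theorem, $S=\grs z$ with
$z\in W^{1,2}_{\rm loc}(\R^2;\R^2)$. (The classical smooth case extends to $L^2$ by
mollification and Korn's inequality.) Outside a large disc, $z$ is an infinitesimal
rigid motion. Subtracting it, we may assume that $z$ has compact support. Then
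\[
 0=\int_{\R^2}\det\nabla z
  =\int_{\R^2}\Bigl(\det S+\tfrac14(\partial_1z_2-\partial_2z_1)^2\Bigr).
\]
Hence $z$ is curl-free, that is, $z=\nabla f$ with $\nabla^2f=S$. By \eqref{eq:cc},
$\cc(z\otimes z)=-2\det S=0$. Testing this with a function that equals
$\frac12|x'|^2$ near the support of $z$ gives $\int_{\R^2}|z|^2=0$.
\end{proof}

\begin{theorem}\label{thm:representation}
Every $E\in L^2(\omega;\Sym)$ that is a.e.\ constant on $\{\nabla^2v=0\}$ belongs
to the $L^2$-closure of the linear space
\[
 \mathcal S:=\bigl\{\sym(\nabla g+\nabla v\otimes\nabla a):
 g\in C^\infty(\overline\omega;\R^2),\ a\in C^\infty(\overline\omega)\bigr\}.
\]
\end{theorem}

\begin{proof}
Constant fields lie in $\mathcal S$, so we may assume that $E=0$ on
$\{\nabla^2v=0\}$. It then suffices to show that every $\sigma\in L^2(\omega;\Sym)$
orthogonal to $\mathcal S$ vanishes a.e.\ on $\{\nabla^2v\ne0\}$.

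\step{1}{The Airy function}
Extend $\sigma$ by zero, and extend $v$ to an element of $W^{2,2}(\R^2)$. Taking
$a=0$ gives $\int_\omega\sigma:\nabla g=0$ for all smooth $g$, hence for all
$g\in W^{1,2}(\omega;\R^2)$. In particular $\operatorname{div}\sigma=0$ on the
whole plane. As $\sigma$ is symmetric, $\sigma=\cof\nabla^2\phi$ for some
$\phi\in W^{2,2}_{\rm loc}(\R^2)$. This function is continuous. It is affine on
$\R^2\setminus\overline\omega$, which is connected, so we may assume that it
vanishes there.

For smooth $a$ we have $a\nabla v\in W^{1,2}(\omega;\R^2)$, and so
\[
 \int_\omega a\,\sigma:\nabla^2v
 =\int_\omega\sigma:\nabla(a\nabla v)-\int_\omega\sigma:(\nabla v\otimes\nabla a)=0 .
\]
Hence $\sigma:\nabla^2v=0$ a.e.\ in $\R^2$.

\step{2}{The Airy function vanishes where $v$ is curved}
The field $S=\phi\nabla^2v$ is in $L^2$ and is supported in $\overline\omega$. By
the constraint on $v$ and by \eqref{eq:cc},
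\[
 \det S=\phi^2\det\nabla^2v=0,\qquad\cc S=\sigma:\nabla^2v=0
 \qquad\text{on }\R^2 .
\]
Lemma~\ref{lem:key} gives $S=0$, so $\phi=0$ a.e.\ on $\{\nabla^2v\ne0\}$. The
gradient of a Sobolev function vanishes a.e.\ on its zero set. Using this for
$\phi$ and then for $\nabla\phi$, we find $\nabla^2\phi=0$, and thus $\sigma=0$,
a.e.\ on $\{\nabla^2v\ne0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dBS} M.~de Benito Delgado and B.~Schmidt.
A hierarchy of multilayered plate models. arXiv:1905.11292, 2019.

\bibitem{dBS2} M.~de Benito Delgado and B.~Schmidt.
Energy minimising configurations of pre-strained multilayers.
arXiv:1907.00447, 2019.

\bibitem{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller.
A theorem on geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

\bibitem{FJM06} G.~Friesecke, R.~D. James, and S.~M\"uller.
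A hierarchy of plate models derived from nonlinear elasticity by
Gamma-convergence. \emph{Arch. Ration. Mech. Anal.}, 180:183--236, 2006.

\bibitem{Hor11} P.~Hornung.
Approximation of flat $W^{2,2}$ isometric immersions by smooth ones.
\emph{Arch. Ration. Mech. Anal.}, 199:1015--1067, 2011.

\bibitem{HLP13} P.~Hornung, M.~Lewicka, and M.~R. Pakzad.
Infinitesimal isometries on developable surfaces and asymptotic theories for thin
developable shells. arXiv:1210.0047, 2012.

\bibitem{LMaP14} M.~Lewicka, L.~Mahadevan, and M.~R. Pakzad.
Models for elastic shells with incompatible strains.
\emph{Proc. R. Soc. A}, 470:20130604, 2014.

\bibitem{LMP10} M.~Lewicka, M.~G. Mora, and M.~R. Pakzad.
Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear elasticity.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 9:253--295, 2010.

\bibitem{Lit21} F.~Litzinger.
Optimal regularity for two-dimensional Pfaffian systems and the fundamental
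theorem of surface theory. arXiv:1904.07631, 2019.

\bibitem{MV14} M.~Marohni\'c and I.~Vel\v{c}i\'c.
Homogenization of bending theory for plates; the case of elastic laminates.
arXiv:1410.0047, 2014.

\bibitem{Pak04} M.~R. Pakzad.
On the Sobolev space of isometric immersions.
\emph{J. Differential Geom.}, 66:47--69, 2004.

\bibitem{Sch07} B.~Schmidt.
Plate theory for stressed heterogeneous multilayers of finite bending energy.
\emph{J. Math. Pures Appl.}, 88:107--122, 2007.

\bibitem{Ste70} E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem{Tob21} I.~Tobasco.
Curvature-driven wrinkling of thin elastic shells. arXiv:1906.02153, 2019.

\bibitem{Tol25} E.~G. Tolotti.
On the hierarchy of plate models for a singularly perturbed multi-well nonlinear
elastic energy. \emph{J. Nonlinear Sci.}, 2025. arXiv:2501.11443.

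\end{thebibliography}

\end{document}
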